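\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathscr H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{{\rm e}}
\newcommand{\od}{{\rm o}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\title{Weakly vanishing solutions of the cubic string equation\\ with a small potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behaviour of the defocusing cubic wave equation on an interval with fixed ends. A question of \textsc{A.~Haraux} is whether a nonzero solution can converge weakly to zero in the energy space. We prove that this happens, at any prescribed energy, once a suitable time-independent potential is added to the equation. The potential can be taken arbitrarily small. For the zero potential the question remains open, but we show that such a convergence can only be logarithmically slow.
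\end{abstract}

\section{Introduction}

Our purpose is to show that a conservative vibrating string can lose all of its energy to infinitely high frequencies. We consider
\begin{equation}\label{W}\tag{W}
u_{tt}-u_{xx}+V(x)u+u^3=0\quad\text{in }\R\times(0,\pi),\qquad u(t,0)=u(t,\pi)=0,
\end{equation}
where $u$ is real and $V$ is small in $L^2(0,\pi)$. The conserved energy
\[
\int_0^\pi\Big(\tfrac12u_t^2+\tfrac12u_x^2+\tfrac12Vu^2+\tfrac14u^4\Big)\,dx
\]
is convex and coercive. Hence \eqref{W} generates a flow with bounded orbits on $H^1_0(0,\pi)\times L^2(0,\pi)$.

Without the cubic term all solutions are almost periodic. With it, even the precompactness of the orbits is an old problem. For $V=0$, \textsc{Haraux} \cite[Problem 3.1]{Har} asks two questions, which he dates to 1976. The first is whether a nonzero solution can converge weakly to zero as $t\to+\infty$. The second is whether solutions in $H^2\times H^1$ stay bounded in that space. \textsc{Cazenave, Haraux \& Weissler} \cite{CHW} studied the integrable model in which $u^3$ is replaced by $u\int u^2$. In that model weak convergence to zero does not occur, and regular solutions stay bounded.

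Most of the related literature concerns the growth of Sobolev norms. We refer to \textsc{Bourgain} \cite{Bou}, who obtained growth for a spectrally designed nonlinear wave equation, to \textsc{G\'erard \& Grellier} \cite{GG} for the cubic Szeg\H o equation, and to \cite{CKSTT} and the recent infinite cascades of \textsc{Chen} \cite{Chen} for the cubic Schr\"odinger equation on the two-torus. Weak convergence to zero is a stronger form of turbulence, since every fixed mode must be emptied. For the Szeg\H o and Schr\"odinger equations it is excluded, in the energy space, by the conservation of the $L^2$ norm. On the whole line, defocusing waves decay in a time-averaged sense \cite{LT}. We know of no earlier example of a weakly vanishing solution of a defocusing cubic wave equation on a bounded domain.

Our main result (Theorem \ref{thm1}) provides such solutions of \eqref{W}, with any prescribed energy, for potentials that are arbitrarily small in $H^\alpha(0,\pi)$, $\alpha<1/2$. Their orbits are not precompact, and their $H^s\times H^{s-1}$ norms tend to infinity for $s$ slightly above $1$. We stress that we do not decide Haraux's questions for $V=0$, and that we do not reach $s=2$. For $V=0$ we prove instead that weak norms cannot decay faster than a power of $\log t$ (Theorem \ref{thm2}). An arbitrarily small potential thus produces a behaviour that is impossible for the unperturbed string.

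Both results rest on resonant averaging, in the spirit of \textsc{Bambusi \& Nekhoroshev} \cite{BN}. We apply it to solutions that are small only in a weak norm. Such a solution is close to a free wave $p(t+x)-p(t-x)$, and two quantities are almost conserved: $\int p'^2$ and the time average of the remaining part of the energy. For $V=0$ the second quantity is positive definite, and this obstructs weak convergence to zero. We choose $V$ so that its leading part becomes
\[
\tfrac14\int p^4-\|p\|_{H^{-1/2}}^2 .
\]
When $p$ concentrates with $\int p'^2$ fixed, the two terms scale in the same way. They balance at the optimizers of a Gagliardo--Nirenberg inequality, and a lower order term in $V$ then drives the concentration.

This picture is analogous to the minimal mass blow-up found by \textsc{Le Coz, Martel \& Rapha\"el} \cite{LMR} for the double power Schr\"odinger equation. Their construction uses the nondegeneracy of the ground state, which we do not have at our disposal. We rely instead on a monotonicity formula of virial type (compare \cite{MR}) that needs coercivity on odd functions only. This coercivity follows from the positivity of the Fourier transform of the optimizers, by a linearized form of the phase rigidity argument of \textsc{Lenzmann \& Sok} \cite{LS,BLS}. The solution is finally obtained by a compactness argument of the kind introduced by \textsc{Merle} \cite{Mer}.

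\paragraph{Plan of the paper.} Section \ref{sec:prel} contains the choice of the potential, the normal form, and the variational analysis on the line and on the circle. The two theorems are stated in Section \ref{sec:main}. We establish the monotonicity formula in Section \ref{sec:mono} and prove the theorems in Sections \ref{sec:pf1} and \ref{sec:pf2}.

\section{Preliminary results}\label{sec:prel}

\noindent{\bf Notation.} Let $\T=\R/2\pi\mathbb Z$ and $(f,h)=\int_\T fh$. For $h=\sum h_ke^{iky}$ we set $\langle k\rangle=\max(1,|k|)$ and $\|h\|_s^2=2\pi\sum\langle k\rangle^{2s}|h_k|^2$. The space $\HH^s$ consists of the real functions of zero mean with $\|h\|_s<\infty$. The operator $\partial^{-1}$ removes the mean and takes the primitive of zero mean. We write $\tau_ch=h(\cdot+c)$ and $\check h(y)=h(-y)$, and we denote by $h^\ev,h^\od$ the even and odd parts of $h$.

We fix
\[
\sigma=\tfrac1{10},\qquad n_k=\tfrac12\langle k\rangle^{-1-\sigma},\qquad\gamma_k=\langle k\rangle^{-1}-n_k,
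\]
and we also denote by $n,\gamma$ the corresponding Fourier multipliers. Put
\[
J(h)=\|h'\|_0^2,\quad M(h)=\|h\|_{-1/2}^2,\quad N(h)=(nh,h),\quad\Gamma=M-N,\quad K(h)=\tfrac14\int_\T h^4-\Gamma(h).
\]
Then $N\le M/2\le\Gamma\le M$. For $0<w<1$ let $[h]_w^2=J(h)+w^{-3}M(h)$. Multiplication by a smooth function is bounded for this norm, uniformly in $w$. Splitting the Fourier series at $|k|=1/w$, one finds that $[h]_w\lesssim1$ implies
\begin{equation}\label{size}
\|h\|_s\lesssim w^{1-s}\ \ (-\tfrac12\le s\le1),\qquad
\|h\|_{L^r}\lesssim w^{\frac12+\frac1r}\ \ (2\le r\le\infty),\qquad
\sum\langle k\rangle^{-\frac34}|h_k|\lesssim w^{\frac54}.
\end{equation}
Constants never depend on $w$.

\subsection{The potential}

\begin{lemma}\label{lem:V}
For small $\eps>0$ there is $V=\sum_{j\ge1}V_j\cos2jx$, with $|V_j|\le C\eps/j$ and $C$ absolute, such that the Dirichlet eigenvalues of $-\partial_x^2+V$ on $(0,\pi)$ are $\omega_k^2$, where $\omega_k=k-\eps\gamma_k/k$. Let $W(x)=\int_0^xV$. The eigenfunctions, normalized by $\int\psi_k^2=\pi k/(2\omega_k)$ and $\psi_k'(0)>0$, satisfy
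\begin{equation}\label{eig}
\psi_k(x)=\sin kx-\frac{W(x)}{2k}\cos kx+O(k^{-7/4})\quad\text{uniformly in }x.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues of a potential $V\in L^2$ with mean $\overline V$ have the form $k^2+\overline V+\lambda_k$, with $(\lambda_k)\in\ell^2$. The map $V\mapsto(\overline V,(\lambda_k))$ is a real analytic isomorphism between neighbourhoods of $0$ in $\{V\in L^2:V(\pi-x)=V(x)\}$ and in $\R\times\ell^2$, see \cite[Chap.~3]{PT}. This gives a cosine series $V$ with the required spectrum and $\|V\|_{L^2}\le C\eps$.

A multiple $y_k$ of $\psi_k$ solves
\[
y_k(x)=\sin\omega_kx+\omega_k^{-1}\int_0^x\sin\omega_k(x-s)\,V(s)y_k(s)\,ds,
\]
so that $y_k=\sin kx+O(\eps/k)$. Testing the eigenvalue equation with $\sin kx$ gives
\[
(\omega_k^2-k^2)\int y_k\sin kx=-\tfrac\pi4V_k+O(\eps^2/k).
\]
Hence $|V_k|\le C\eps/k$, and therefore $\sup_x|\int_0^xVe^{2iks}ds|\lesssim\sum_jj^{-1}\langle j-k\rangle^{-1}\lesssim k^{-3/4}$. Inserting $y_k=\sin kx+O(1/k)$ in the integral equation yields \eqref{eig} for $y_k$. Since $\int W\sin2kx=O(1/k)$, the normalizing factor is $1+O(k^{-7/4})$.
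\end{proof}

With this potential and $u=\sqrt\eps\,v$, equation \eqref{W} becomes
\begin{equation}\label{v}
v_{tt}-v_{xx}+Vv+\eps v^3=0 .
\end{equation}
Extend $\omega_k$ and $\psi_k$ as odd sequences, and write
\[
v=\cU z:=\sum_{k\ne0}2iz_k\psi_k,\qquad v_t=-\sum_{k\ne0}2\omega_kz_k\psi_k .
\]
The map $z\mapsto(v,v_t)$ is an isomorphism from $\HH^0$ onto $L^2\times H^{-1}$, and from $\HH^s$ onto $(H^s\cap H^1_0)\times H^{s-1}$ for $1\le s<3/2$. For a function $G$ of $z$, with gradient $\nabla G$ of zero mean, let
\[
X_G=-\tfrac12\partial^{-1}\nabla G,\qquad\{G_1,G_2\}=(\nabla G_1,X_{G_2}).
\]
Comparing coefficients, we see that \eqref{v} reads $\dot z=X_H(z)$, where
\[
H=J-\eps\Gamma+\eps P,\qquad P(z)=\tfrac14\int_0^\pi(\cU z)^4,
\]
and that $H$ is the energy of \eqref{v}. The flow of $J$ is $\tau_t$. We set
\begin{equation}\label{hom}
\overline G=\frac1{2\pi}\int_0^{2\pi}G\circ\tau_t\,dt,\quad
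\mathcal IG=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,G\circ\tau_t\,dt,\quad\text{so that}\quad\{J,\mathcal IG\}=\overline G-G .
\end{equation}
If $\psi_k$ is replaced by $\sin kx$, then $\cU z$ becomes $z(x)-z(-x)$ and $\overline P$ becomes
\begin{equation}\label{Z}
Z(z)=\frac1{16\pi}\iint_{\T^2}(z(a)-z(b))^4\,da\,db=\frac14\int_\T z^4+\frac3{8\pi}\|z\|_0^4 .
\end{equation}

\subsection{The normal form}

\begin{proposition}\label{prop:nf}
For small $\eps$ there is a diffeomorphism $\cT$ between neighbourhoods of $0$ in $\HH^{1/3}$, with $\|\cT(p)-p\|_1\lesssim\|p\|_{1/3}^3$, such that $H\circ\cT=J+\eps\cK$ and $z=\cT(p)$ transforms finite energy solutions of \eqref{v} into solutions of
\begin{equation}\label{p}
\dot p=p'-\tfrac\eps2\,\partial^{-1}\nabla\cK(p).
\end{equation}
Here $\cK(0)=0$, the gradient $\nabla\cK$ is continuous from $\HH^{1/3}$ to $\HH^0$, and
\begin{equation}\label{nf}
\|\nabla(\cK+\Gamma-\overline P)(p)\|_0\lesssim\|p\|_{1/3}^5,\qquad
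\Big|\frac d{dt}J(p)\Big|\lesssim\|p\|_1\|p\|_{1/3}^{1000}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal P_m$ be the Banach space of homogeneous polynomials of degree $m$ whose symmetric multilinear form is bounded on $(\HH^{1/3})^{m-1}\times\HH^0$. By interpolation, $\cU$ maps $\HH^{1/3}$ into $H^{1/3}\subset L^6$. Thus $P\in\mathcal P_4$.

If $S\in\mathcal P_m$ and $m\ge4$, then $X_S$ is a continuous polynomial from $\HH^{1/3}$ to $\HH^1$, whose differential is bounded on $\HH^0$ and on $\HH^1$. It follows that $\{\mathcal P_m,\mathcal P_l\}\subset\mathcal P_{m+l-2}$. It also follows that the flow of $X_S$ is defined up to time one near $0$ in $\HH^{1/3}$. This flow is canonical, it differs from the identity by $O(\|p\|_{1/3}^{m-1})$ in $\HH^1$, and its differential is bounded on $\HH^0$ and $\HH^1$.

The operator $\mathcal AG=\{\Gamma,\mathcal IG\}$ has norm at most $Cm$ on $\mathcal P_m$. Moreover $\overline{\mathcal AG}=0$, because $\Gamma$ is translation invariant. Hence, for small $\eps$ and $G\in\mathcal P_m$ with $m\le1000$, the polynomial $S=\mathcal I(1+\eps\mathcal A)^{-1}G$ solves
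\[
\{J-\eps\Gamma,S\}+G=\overline G .
\]
For $m=4,6,\dots,1000$ in turn, we take for $G$ the term of degree $m$ of the current Hamiltonian and compose with the time-one flow of $X_S$. Taylor's formula along these flows gives
\[
H\circ\cT=J+\eps(-\Gamma+\overline P+G_6+\dots+G_{1000}+\mathcal E),
\]
where $G_m\in\mathcal P_m$ is translation invariant and $\|\nabla\mathcal E(p)\|_0\lesssim\|p\|_{1/3}^{1000}$. Finally, $t\mapsto\tau_{-t}p(t)$ is $C^1$ with values in $\HH^1$, and $\frac d{dt}J(p)=-\eps(\nabla\cK,p')=-\eps(\nabla\mathcal E,p')$.
\end{proof}

From now on $\eps$ is fixed, and constants may depend on it.

\begin{lemma}\label{lem:R}
Let $R=\cK-K$ and $\chi\in C^\infty(\T)$. If $w$ is small, $p\in\HH^1$ and $[p]_w+[h]_w\lesssim1$, then
\[
|R(p)|+|(\nabla R(p),h)|+|(\nabla R(p),\chi p')|\lesssim w^{13/4},
\]
uniformly over the translates of $\chi$.
\end{lemma}

\begin{proof}
The part $\cK+\Gamma-\overline P$ contributes $O(w^{10/3})$, by \eqref{nf} and \eqref{size}. The last term of \eqref{Z} contributes $O(w^4)$, since $(p,\chi p')=-\frac12\int\chi'p^2$. It remains to treat $\overline P-Z$.

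For $(t,x)\in\T\times(0,\pi)$ write $h_\pm=h(t\pm x)$ and $U_h=\cU\tau_th=h_+-h_-+\varrho_h$. By \eqref{eig} and \eqref{size},
\begin{equation}\label{rho}
|\varrho_h|+\big|\partial_t\varrho_h-\tfrac12W(h_++h_-)\big|\lesssim w^{5/4}.
\end{equation}
With $U_0=p_+-p_-$ we have
\[
D(h):=2\pi\big(\nabla(\overline P-Z)(p),h\big)=\iint\big(U_p^3U_h-U_0^3(h_+-h_-)\big).
\]
By H\"older's inequality in $L^3$, $D(h)=O(w^{5/4}w^{5/2})$. The choice $h=p$ bounds $\overline P-Z$ itself.

Since $\chi p'=b'-\chi'p$ with $b=\chi p$, we are left with $D(b')$. Using $U_{b'}=b'_+-b'_-+\partial_t\varrho_b$, we get
\[
D(b')=\iint\Big(3U_0^2\,\varrho_p\,(b_+'-b_-')+\tfrac12W\,U_0^3\,(b_++b_-)\Big)+O(w^{7/2}).
\]
Expand the powers of $U_0$. In the monomials that contain both signs we use $\iint|f_+h_-|\le\|f\|_{L^1}\|h\|_{L^1}$. Those coming from the first product are $O(w^{5/4}w^2)$, and those from the second are $O(w^{7/2})$. The other monomials are
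\[
\pm\iint\Big(3p_\pm^2b_\pm'\,\varrho_p+\tfrac12W\chi_\pm p_\pm^4\Big).
\]
Now $3p^2b'=(\chi p^3)'+2\chi'p^3$. Integrating by parts in $t$ and using \eqref{rho}, we find
\[
\iint3p_\pm^2b_\pm'\varrho_p=-\iint\chi_\pm p_\pm^3\,\partial_t\varrho_p+O(w^{15/4})=-\iint\tfrac12W\chi_\pm p_\pm^4+O(w^{7/2}).
\]
The leading terms cancel.
\end{proof}

\subsection{Ground states on the line}

Let $\cX=\dot H^1(\R)\cap\dot H^{-1/2}(\R)$, which is contained in $H^1(\R)$. For real $f\in\cX$ we again write $J(f)=\int f'^2$ and $M(f)=\frac1{2\pi}\int|\xi|^{-1}|\hat f|^2$. Since $\dot H^{1/4}\subset L^4$, there is a largest $E_*>0$ such that
\begin{equation}\label{GN}
\tfrac14\int_\R f^4\le E_*^{-1}J(f)M(f)\qquad\forall f\in\cX .
\end{equation}
We call $f$ an \emph{optimizer} if $J(f)=E_*$, $M(f)=1$ and $\int f^4=4$. A \emph{ground state} is an optimizer $Q$ with $\hat Q\ge0$. Ground states are even.

\begin{lemma}\label{lem:Q}
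\begin{enumerate}
\item[(i)] If $f_j\rightharpoonup f\ne0$ in $\cX$ and the difference of the two sides of \eqref{GN} tends to zero along $f_j$, then $f_j\to f$ in $\cX$. Ground states exist.
\item[(ii)] Let $\mu(\xi)=2|\xi|^{-1}+2\xi^2/E_*$. A ground state satisfies $\hat Q=\widehat{Q^3}/\mu$, and $\widehat{Q^3}$ is positive, bounded and H\"older continuous with exponent $2/3$.
\item[(iii)] Every optimizer has the form $\pm Q(\cdot+c)$, with $Q$ a ground state.
\item[(iv)] For odd $h\in\cX$, the form $B_Q(h)=2M(h)+2J(h)/E_*-3\int Q^2h^2$ is nonnegative. It vanishes only if $h$ is a multiple of $Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume that $J(f_j)\to A$ and $M(f_j)\to B$. The Brezis--Lieb lemma \cite{BL} gives $\int f_j^4=\int f^4+\int(f_j-f)^4+o(1)$. Hence
\[
AB\le J(f)M(f)+(A-J(f))(B-M(f)),
\]
which forces $A=J(f)$ and $B=M(f)$. An optimizing sequence, normalized by scaling, is bounded below in $L^\infty$. After translations it has a nonzero weak limit, so optimizers exist. Replacing $\hat f$ by $|\hat f|$ preserves $J$ and $M$ and does not decrease $\int f^4$. It therefore turns an optimizer into a ground state.

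(ii) The identity is the Euler--Lagrange equation. The function $\widehat{Q^3}$ is continuous and is a positive multiple of $\hat Q*\hat Q*\hat Q$. Its positivity set $O$ is thus open and symmetric, and it contains $O'+O'+O'$, where $O'=O\setminus\{0\}$. Since $O'+O'$ contains a neighbourhood of $0$, we get $O=\R$.

Next, $Q=G*Q^3$ with $\hat G=1/\mu\in H^1(\R)$, so that $(1+|x|)^{1/3}G\in L^1$. Let $m=\min((1+|x|)^{1/3},L)$. As $Q$ vanishes at infinity,
\[
\|mQ\|_{L^2}\le C\|mQ^3\|_{L^2}\le C'+\tfrac12\|mQ\|_{L^2}
\]
uniformly in $L\ge1$. Thus $(1+|x|)^{2/3}Q^3\in L^1$, which gives the H\"older continuity.

(iii) Let $d\Sigma=(2\pi)^{-3}\prod_{i=1}^4\hat Q(\xi_i)\,d\xi_1d\xi_2d\xi_3$ on $\{\sum\xi_i=0\}$. Its density is positive a.e. Suppose that $\theta$ is odd and measurable, with values in $\R$ or in $\T$, and that $\sum\theta(\xi_i)=0$ $\Sigma$-a.e. We claim that $\theta$ is affine. Taking $(\xi_i)=(a+\xi,-a,b,-b-\xi)$, we see that $\theta(\cdot+\xi)-\theta$ is a.e.\ constant, for a.e.\ $\xi$. These $\xi$ form a subgroup of full measure, which must be $\R$. The constant is additive and measurable in $\xi$, hence equal to $c\xi$. So $\theta(\xi)=c\xi+\theta_0$ a.e., with $2\theta_0=0$.

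If $f$ is an optimizer, write $\hat f=e^{i\theta}\hat Q$ with $Q$ a ground state. Then $\int\cos(\sum\theta(\xi_i))\,d\Sigma=\int f^4=\int d\Sigma$, and the claim applies.

(iv) Write $\hat h=i\theta\hat Q$ with $\theta$ real and odd. By (ii), $\int\theta(\xi_1)^2d\Sigma=2M(h)+2J(h)/E_*$. Also $\int\theta(\xi_1)\theta(\xi_2)\,d\Sigma=-\int Q^2h^2$. Hence $B_Q(h)=\frac14\int(\sum\theta(\xi_i))^2d\Sigma$, and the claim applies again.
\end{proof}

\subsection{Functions near the threshold}

Given $w$, we denote by $h^\sharp$ the part of $h$ with frequencies $|k|>w^{-1/2}$. If $[h]_w\lesssim1$, then
\begin{equation}\label{sharp}
M(h^\sharp)=\Gamma(h^\sharp)+N(h^\sharp),\qquad N(h^\sharp)\lesssim w^{3+\sigma/2}.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $w$ be small and $[h]_w\lesssim1$. There are an interval $I\supset[-\frac\pi2,\frac\pi2]$ of length $2\pi$ and $f\in\cX$, supported in $I$, such that
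\[
\|f'-h'\|_{L^2(I)}+w^{-1}\|f-h\|_{L^2(I)}\lesssim w^{1/8},\qquad M(f)\le M(h^\sharp)+Cw^{25/8}.
\]
Consequently,
\begin{equation}\label{GNT}
\tfrac14\int_\T h^4\le E_*^{-1}J(h)M(h^\sharp)+Cw^{25/8}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=w^{1/4}$. By averaging, there is $y_0\in[\frac\pi2,\frac{3\pi}2]$ with $\int_{|y-y_0|<\ell}(h'^2+w^{-2}h^2)\lesssim\ell$. Let $I=[y_0-2\pi,y_0]$. Choose a smooth $\kappa:\R\to[0,1]$ supported in $I$, equal to $1$ at distance $\ell$ or more from its ends, with $|\kappa^{(i)}|\lesssim\ell^{-i}$. Put $\phi=\partial^{-1}h^\sharp$ and $f=(\kappa\phi)'$. The first estimate follows from $\|\phi\|_0\lesssim w^{7/4}$, $\|h-h^\sharp\|_0\lesssim w^{5/4}$ and $\|h-h^\sharp\|_1\lesssim w^{3/4}$.

For the second one, recall that
\[
M(f)=\frac1{2\pi}\int_\R\int_\R\frac{|(\kappa\phi)(y)-(\kappa\phi)(y')|^2}{|y-y'|^2},\qquad
M(h^\sharp)=\frac1{2\pi}\int_I\int_\R\frac{|\phi(y)-\phi(y')|^2}{|y-y'|^2}.
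\]
Split the first difference as $\kappa(y)(\phi(y)-\phi(y'))+\phi(y')(\kappa(y)-\kappa(y'))$. Minkowski's inequality gives $M(f)^{1/2}\le M(h^\sharp)^{1/2}+C\ell^{-1/2}\|\phi\|_0$, as required. Finally, \eqref{GNT} follows from \eqref{GN} and \eqref{size}.
\end{proof}

We define the \emph{scale} of $p\in\HH^1$ by $w=w(p)=M(p)^{1/3}$, and we set
\[
\cN_\delta=\big\{p\in\HH^1:\ 0<w\le\delta,\quad J(p)\le E_*+w,\quad|K(p)|\le w^{25/8}\big\}.
\]
On this set $[p]_w\lesssim1$. H\"older's inequality $M^{3+\sigma}\le(2N)^3J^\sigma$ gives
\begin{equation}\label{Nlow}
N(p)\gtrsim w^{3+\sigma},\qquad\text{so that}\qquad w^{25/8}=o(N(p)).
\end{equation}
Here and below, $o(\cdot)$ refers to the limit $w\to0$ in $\cN_\delta$. We call $c\in\T$ a \emph{centre} of $p$ if $\int_{|y-c|<1}p'^2>\frac12J(p)$ and $c$ maximizes the $\pi$-periodic $C^2$ function
\[
\mathcal C(c)=\int_\T p(c+y)\,p(c-y)\,dy .
\]
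We say that $p$ is \emph{centred} if $0$ is a centre. In that case $\mathcal C'(0)=0$, that is,
\begin{equation}\label{orth}
(\check p,p')=-2\,(p^\od,(p^\ev)')=0 .
\end{equation}

\begin{lemma}\label{lem:centre}
For small $\delta$, each $p\in\cN_\delta$ has exactly one centre $c$, and $\mathcal C''(c)<0$. Let $p_j\in\cN_\delta$ be centred, with $w_j\to0$. Then $w_j^{-3}\Gamma(p_j)\to1$ and, along a subsequence,
\begin{equation}\label{prof}
\big\|w_j^{-1/2}p_j(w_j\,\cdot)\mp Q\big\|_{H^1(|x|<\pi/w_j)}\to0
\end{equation}
for some ground state $Q$.
\end{lemma}

\begin{proof}
Take any $p_j\in\cN_\delta$ with $w_j\to0$. Since $\int p_j^4\gtrsim w_j^3$, we have $\|p_j\|_{L^\infty}\gtrsim w_j^{1/2}$. Translate $p_j$ so that $|p_j|$ is maximal at $0$. Let $f_j$ be given by Lemma \ref{lem:cut}, and set $F_j=w_j^{-1/2}f_j(w_j\,\cdot)$. Along a subsequence $F_j\rightharpoonup F\ne0$ in $\cX$, $w_j^{-3}\Gamma(p_j)\to\beta\ge\frac12$ and $w_j^{-3}\Gamma(p_j^\sharp)\to\beta^\sharp\le\beta$. By \eqref{sharp} and the definition of $\cN_\delta$,
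\[
\tfrac14\int F_j^4\to\beta,\qquad\limsup J(F_j)\le E_*,\qquad\limsup M(F_j)\le\beta^\sharp .
\]
Then \eqref{GN} gives $\beta^\sharp=\beta$. Thus $M(p_j-p_j^\sharp)\le2\Gamma(p_j-p_j^\sharp)=o(w_j^3)$, whence $\beta=1$. By Lemma \ref{lem:Q}(i), $F_j$ converges strongly to an optimizer. By Lemma \ref{lem:Q}(iii), \eqref{prof} holds after a further translation of order $w_j$.

On $|s|\le\pi/(2w_j)$, the function $w_j^{-2}\mathcal C(w_js)$ then differs from $\frac1{2\pi}\int\hat Q^2\cos(2s\xi)\,d\xi$ by $o(1)$ in $C^2$. The latter function vanishes at infinity and has a unique, nondegenerate maximum at $s=0$. So for large $j$ the centre is unique, nondegenerate and of size $o(w_j)$. As the sequence was arbitrary, all the assertions follow.
\end{proof}

\begin{lemma}\label{lem:odd}
There is an absolute constant $C_0$ such that the following holds for small $\delta$ and centred $p\in\cN_\delta$. The form $B_p(h)=2\Gamma(h)+2w^3J(h)/E_*-3\int(p^\ev)^2h^2$ satisfies
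\begin{equation}\label{coer}
B_p(h)+w\,(h,(p^\ev)')^2\ge C_0^{-1}w^3[h]_w^2\qquad\text{for all odd }h\in\HH^1,
\end{equation}
and
\begin{equation}\label{oddsmall}
w^3[p^\od]_w^2\le C_0\min\big\{N(p),\,w^{3+\sigma/2}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{coer} fails, there are $p_j$ as in \eqref{prof} and odd $h_j$ with $[h_j]_{w_j}=1$ for which the left-hand side is at most $o(w_j^3)$. By Lemma \ref{lem:cut} and \eqref{sharp}, a subsequence of $w_j^{-1/2}h_j(w_j\,\cdot)$ converges locally uniformly to an odd $h\in\cX$, with
\[
J(h)\le\liminf J(h_j),\qquad M(h)\le\liminf w_j^{-3}\Gamma(h_j).
\]
The terms containing $p_j^\ev$ pass to the limit by \eqref{prof}. Hence $B_Q(h)+(\int hQ')^2\le0$, and $h=0$ by Lemma \ref{lem:Q}(iv). Those terms are therefore $o(w_j^3)$. This forces $[h_j]_{w_j}\to0$, a contradiction.

Now apply \eqref{GNT} to $p^\ev$. Since $\int(p^\ev)^4=(4+o(1))w^3$, it first shows that $M((p^\ev)^\sharp)=(1+o(1))w^3$. Since $J(p^\ev)\le E_*+w-J(p^\od)$, it then gives
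\[
\tfrac14\int(p^\ev)^4\le\Gamma(p^\ev)+N(p^\sharp)-(1+o(1))\,w^3J(p^\od)/E_*+Cw^{25/8}.
\]
On the other hand, $K(p)\ge-w^{25/8}$ means that
\[
\Gamma(p^\ev)+\Gamma(p^\od)\le\tfrac14\int(p^\ev)^4+\tfrac32\int(p^\ev)^2(p^\od)^2+\tfrac14\int(p^\od)^4+w^{25/8}.
\]
By \eqref{prof}, $\|p^\od\|_{L^\infty}^2=o(w)$, so that $\int(p^\od)^4=o(w^3)[p^\od]_w^2$. Adding the two inequalities, we obtain
\[
\tfrac12B_p(p^\od)\le N(p^\sharp)+Cw^{25/8}+o(w^3)[p^\od]_w^2 .
\]
Then \eqref{oddsmall} follows from \eqref{coer}, \eqref{orth}, \eqref{sharp} and \eqref{Nlow}, after enlarging $C_0$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}[Weakly vanishing solutions]\label{thm1}
Let $E>0$ and $0\le\alpha<1/2$. There are potentials $V$, of arbitrarily small norm in $H^\alpha(0,\pi)$, for which \eqref{W} has a solution $u$ of energy $E$ such that
\[
(u(t),u_t(t))\rightharpoonup0\quad\text{in }H^1_0\times L^2\text{ as }t\to+\infty,\qquad
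\int_0^\infty\|u(t)\|_{L^\infty}^7\,dt<\infty .
\]
Moreover, for $1<s<1+\frac1{320}$, the norm of $(u(t),u_t(t))$ in $H^s\times H^{s-1}$ is finite for all $t$ and tends to infinity as $t\to+\infty$.
\end{theorem}

Since the energy is conserved, the orbit of $u$ has no strong limit point as $t\to+\infty$. By Sobolev embedding, $V$ can be taken small in any given $L^r$ with $r<\infty$.

\begin{theorem}[The zero potential]\label{thm2}
Let $V=0$. For every nonzero finite energy solution of \eqref{W} there is $c>0$ such that
\[
\|u(t)\|_{L^2}+\|u_t(t)\|_{H^{-1}}\ge c\,\big(\log(2+|t|)\big)^{-8/9}\qquad\forall t\in\R .
\]
\end{theorem}

\subsection{A monotonicity formula}\label{sec:mono}

Fix smooth even functions $\zeta,\eta$ on $\T$ with $\zeta^2+\eta^2=1$ and $\eta=0$ near $0$. We take the support of $\zeta$ so small that
\begin{equation}\label{rhochoice}
\rho:=\frac{\int\zeta^2}{\int\eta^2}\le\min\Big\{\frac14,\ \frac{\sigma E_*}{16\,C_0}\Big\}.
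\end{equation}
Put $g=\zeta^2-\rho\eta^2$ and $a=\zeta^2-2\rho\eta^2$. As $g$ has zero mean, it has an odd periodic primitive $\chi$. Let $\Pi_\Lambda$ be the projection on the frequencies $|k|>\Lambda$, and let $\Pi=\Pi_{k_0}$, where $k_0$ is fixed below. We define
\[
F(p)=\int_\T\Big(\chi f'^2-\tfrac12a\check ff'\Big),\qquad f=\Pi p .
\]

\begin{proposition}\label{prop:mono}
Let $\delta$ be small, and let $p(t)$ be a solution of \eqref{p} that lies in $\cN_\delta$ on some time interval, with centre $c(t)$. Then $\mathcal F(t)=F(\tau_{c(t)}p(t))$ satisfies
\[
\dot{\mathcal F}\ge\frac{\eps\sigma}4N(p)\gtrsim w^{3+\sigma},\qquad|\mathcal F|\lesssim w^{\sigma/4}.
\]
\end{proposition}

\begin{proof}
The quadratic form $F$ is bounded on $\HH^1$ and vanishes on even functions. So the second estimate follows from \eqref{oddsmall}.

\step{The derivative of $\mathcal F$.} The centre is continuous in $t$, because it is unique. Both $F(\tau_cq)$ and the quantity $\mathcal C'(c)$ associated with $q$ are $C^1$ functions of $(c,q)\in\T\times\HH^1$, and $\tau_{-t}p(t)$ is $C^1$ in $\HH^1$. By the implicit function theorem, $c$ and $\mathcal F$ are $C^1$.

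Define $\nu$ by $1+\dot c=-\eps\nu$. We now write $p$ for the centred function $\tau_cp$, and $G$ for the corresponding translate of $\nabla\cK$. Then $\dot p=-\frac\eps2\partial^{-1}(G+2\nu p'')$, and therefore
\begin{equation}\label{dF}
\eps^{-1}\dot{\mathcal F}=(G,Y)+2\nu(p'',Y),\qquad Y:=\tfrac12\partial^{-1}\nabla F(p)=\Pi Lf,
\end{equation}
where
\[
Lf=-\chi f'+\tfrac12a\check f-\tfrac14\partial^{-1}(a'\check f).
\]
The pairing $(p'',Y)$ is understood after integration by parts, as in \eqref{Jterm} below. We note that
\begin{equation}\label{Y}
Y=-\chi p'+\tfrac12a\check p+Y_0,\qquad[Y_0]_w\lesssim1,\qquad\|Y_0\|_{L^\infty}\lesssim w^{5/4}.
\end{equation}
Indeed, $\partial^{-1}(a'\check p)$ obeys these bounds by \eqref{size}, and the terms containing $1-\Pi$ are $O(\|p\|_{-1/2})$ in $H^1$. By Lemma \ref{lem:R} and \eqref{Nlow}, \eqref{dF} becomes
\begin{equation}\label{three}
\eps^{-1}\dot{\mathcal F}=2\nu(f'',Lf)-2(\gamma f,Lf)+\int p^3Y+o(N),\qquad N=N(p).
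\end{equation}

To determine $\nu$, we differentiate \eqref{orth}. This gives $(G,\check p)=2\nu(J(p^\ev)-J(p^\od))$. By Lemmas \ref{lem:R}, \ref{lem:centre} and \ref{lem:odd},
\[
(G,\check p)=\int p^3\check p-2\Gamma(p^\ev)+2\Gamma(p^\od)+o(w^3)=(2+o(1))w^3 .
\]
Hence $\nu=(1+o(1))w^3/E_*$. In the three estimates below we set $h=\zeta f^\od$. By \eqref{oddsmall}, $w^3[h]_w^2\lesssim N$.

\step{The first term.} Integrating by parts and using $\|f\|_0\lesssim w$, we find
\begin{equation}\label{Jterm}
\begin{aligned}
2(f'',Lf)&=\int(g-a)\,|(f^\ev)'|^2+\int(g+a)\,|(f^\od)'|^2+O(w)\\
&\ge2J(h)+\rho J(\eta f)-4\rho J(p^\od)-Cw .
\end{aligned}
\end{equation}
By \eqref{oddsmall} and \eqref{rhochoice}, it follows that
\begin{equation}\label{T1}
2\nu(f'',Lf)\ge\frac{2w^3}{E_*}J(h)+\frac{\rho w^3}{2E_*}J(\eta f)-\Big(\frac\sigma4+o(1)\Big)N .
\end{equation}

\step{The second term.} In this step, $\approx$ denotes equality up to $O(\|f\|_{-1}^2)$, with a constant independent of $k_0$. The form $-2(\gamma f,\chi f')$ has the matrix $i\chi_{k-l}(k\gamma_l-l\gamma_k)$. This differs from $g_{k-l}(2\gamma_l-\sigma n_l)$ by $O(\langle k-l\rangle^{-2}\langle k\rangle^{-1}\langle l\rangle^{-1})$. For $|k-l|\le|l|/2$ this is Taylor's formula, and otherwise it follows from the smoothness of $\chi$. The matrices of the commutators of $\gamma,n$ with $\zeta,\eta$ obey the same bound. By Schur's test,
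\begin{align*}
2(\gamma f,Lf)&\approx(gf,(2\gamma-\sigma n)f)+(\gamma f,a\check f)\\
&\approx(3\Gamma-\sigma N)(\zeta f)-2\Gamma(h)-\rho(2\Gamma-\sigma N)(\eta f)-2\rho\big(\Gamma(\eta f^\ev)-\Gamma(\eta f^\od)\big),
\end{align*}
and also
\[
(3\Gamma-\sigma N)(\zeta f)+(3\Gamma-\sigma N)(\eta f)\approx(3\Gamma-\sigma N)(f)\le(3\Gamma-\sigma N)(p).
\]
Since $\|f\|_{-1}^2\le2k_0^{\sigma-1}N(p)$, we can fix $k_0$ so that the total error is at most $\frac\sigma4N(p)$. As $\sigma+2\rho\le1$, we obtain
\begin{equation}\label{T2}
-2(\gamma f,Lf)\ge-3\Gamma(p)+\tfrac34\sigma N(p)+2\Gamma(h)+2\Gamma(\eta f).
\end{equation}

\step{The third term.} By \eqref{Y} and $\check p=p-2p^\od$,
\[
\int p^3Y=\int\Big(\frac g4+\frac a2\Big)p^4-\int a\,\big(3(p^\ev)^2+(p^\od)^2\big)(p^\od)^2+O(w^{15/4}).
\]
Here $\frac g4+\frac a2\ge\frac34-2\eta^2$ and $a\le\zeta^2$. Moreover $\int(p^\od)^4=o(N)$ and $\|p-f\|_{L^\infty}\lesssim w^{3/2}$. Finally, by \eqref{size} and \eqref{prof},
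\[
\int\eta^2f^4\le\|\eta f\|_{L^\infty}^2\int_{\operatorname{supp}\eta}f^2=o(w^3)\,[\eta f]_w^2 .
\]
Therefore
\begin{equation}\label{T3}
\int p^3Y\ge\tfrac34\int p^4-3\int(p^\ev)^2h^2-o(w^3)[\eta f]_w^2-o(N).
\end{equation}

\step{Conclusion of the proof.} We insert \eqref{T1}--\eqref{T3} in \eqref{three}. For small $\delta$ the terms in $\eta f$ have a nonnegative sum, so that
\[
\eps^{-1}\dot{\mathcal F}\ge3K(p)+B_p(h)+\Big(\frac\sigma2-o(1)\Big)N .
\]
We have $K(p)=o(N)$ by \eqref{Nlow}. By \eqref{orth} and \eqref{prof},
\[
|(h,(p^\ev)')|=\big|\big(p^\od,\Pi(\zeta(p^\ev)')-(p^\ev)'\big)\big|=o(w)\,[p^\od]_w .
\]
Thus $B_p(h)\ge-o(N)$ by \eqref{coer} and \eqref{oddsmall}, and the assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:pf1}

We construct a solution of \eqref{v} that vanishes weakly as $t\to-\infty$. It is a limit of solutions that start at smaller and smaller scales.

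\step{Initial data.} \emph{There are even $p\in\HH^1\setminus\{0\}$, of arbitrarily small scale, with $J(p)\le E_*$ and $\cK(p)=0$.}

Let $Q$ be a ground state and $\lambda>0$ be small. Define $q$ by $q_k=\frac1{2\pi}\lambda^{3/2}\hat Q(\lambda k)$. By Lemma \ref{lem:Q}(ii), $\hat Q(0)=0$, and the $C^{2/3}$ norms of $\hat Q$, $\xi^2\hat Q^2$ and $\hat Q^2/|\xi|$ on $[m,m+1]$ are $O(\langle m\rangle^{-2})$. Comparing Riemann sums with integrals, we find
\[
J(q)=E_*+O(\lambda^{2/3}),\qquad\lambda^{-3}M(q)=1+O(\lambda^{2/3}),\qquad\lambda^{-3}\int q^4=4+O(\lambda^{2/3}).
\]
Multiplying $q$ by a factor $1+O(\lambda^{2/3})$, we may assume that $J(q)=E_*$. As in \eqref{Nlow}, $N(q)\gtrsim\lambda^{3+\sigma}$. Lemma \ref{lem:R} then gives
\[
\cK(q)=N(q)+O(\lambda^{13/4})>0,\qquad\cK(q/2)\le\big(\tfrac1{16}-\tfrac18+o(1)\big)\lambda^3<0 .
\]
So $p=\vartheta q$ has the required properties for some $\vartheta\in(\frac12,1)$.

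\step{A priori estimates.} \emph{Let $\delta$ be small, and let $p(t)$ solve \eqref{p} with such a datum, of scale $w(0)<\delta$. There is a finite $T$ such that $p(t)\in\cN_\delta$ on $[0,T]$ and}
\begin{equation}\label{apriori}
w(T)=\delta,\qquad|\dot w|\le Cw\ \text{ on }[0,T],\qquad\int_0^Tw^{3+\sigma}\,dt\le C,
\end{equation}
\emph{with $C$ independent of the datum.}

By Lemma \ref{lem:R}, $p(0)$ satisfies the inequalities defining $\cN_\delta$ strictly. Let $T>0$ be the exit time from $\cN_\delta$. For $t<T$, the same lemma gives $\frac d{dt}M(p)=\eps(\nabla\cK,\partial^{-1}|\partial|^{-1}p)=O(w^3)$. Hence $|\dot w|\le Cw$.

As $p(0)$ is even, its centre is $0$ or $\pi$, and $\mathcal F(0)=0$. Proposition \ref{prop:mono} yields
\[
\int_0^tw(s)^{3+\sigma}\,ds\le Cw(t)^{1/40}.
\]
Integrating $|\frac d{ds}w^4|\le Cw^4$, we deduce that
\begin{equation}\label{noreturn}
w(s)\le Cw(t)^{1/160}\qquad\text{for }0\le s\le t<T .
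\end{equation}
In particular $w$ is bounded below on $[0,T)$, and so $T<\infty$. By \eqref{nf} and \eqref{size}, $|\frac d{dt}J|\le Cw^{644}$. Together with \eqref{noreturn}, this gives
\[
|J(p(t))-J(p(0))|\le C\sup_{s\le t}w(s)^{640}\int_0^tw(s)^4\,ds\le Cw(t)^4 .
\]
Since $J+\eps\cK$ is conserved, also $|\cK(p(t))|\le Cw(t)^4$. Hence $J\le E_*+Cw^4$ and $|K|\le Cw^{13/4}$ on $[0,T]$, with constants independent of $\delta$. For small $\delta$, the last two inequalities in the definition of $\cN_\delta$ are thus strict at time $T$. Therefore $w(T)=\delta$.

\step{Passage to the limit.} Take data with $w_j(0)\to0$. By \eqref{apriori}, $T_j\to\infty$. The solutions $z_j(t)=\cT(p_j(T_j+t))$, $t\in[-T_j,0]$, are bounded in $\HH^1$ and uniformly Lipschitz in $\HH^0$. A subsequence converges in $\HH^{1/3}$, locally uniformly on $(-\infty,0]$. By Duhamel's formula, the limit $z=\cT(p)$ is a finite energy solution of \eqref{v}.

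On $\HH^{1/3}$ the functionals $M$ and $K$ are continuous, and $J$ is lower semicontinuous. So $w(0)=\delta$, $\log w$ is Lipschitz, $p(t)\in\cN_\delta$ for all $t\le0$, and
\begin{equation}\label{int}
\int_{-\infty}^0w(t)^{3+\sigma}\,dt<\infty .
\end{equation}
It follows that $w(t)\to0$ as $t\to-\infty$. Since $\|z\|_0\lesssim w$ and $\|z\|_1\lesssim1$, we get $z(t)\rightharpoonup0$ in $\HH^1$ and $\|v\|_{L^\infty}\lesssim w^{1/2}$. Thus $\|v\|_{L^\infty}^7$ is integrable on $(-\infty,0)$. By \eqref{prof}, $J(p(t))\to E_*$, so the energy of $v$ equals $E_*$.

\step{Regularity.} Given a large $\Lambda$, let $t_\Lambda<0$ be the largest time at which $w=\Lambda^{-1/8}$. By \eqref{int}, $|t_\Lambda|\lesssim\Lambda^{1/2}$. At this time put $h=p-\Pi_\Lambda p$. Then $\int p^4\le\int h^4+Cw^2/\Lambda$. Using $K(p)\ge-w^{25/8}$, \eqref{GNT} and \eqref{sharp}, we obtain
\[
\Gamma(p)\le\big(\Gamma(p)+Cw^{3+\sigma/2}\big)\,\frac{E_*+w-J(\Pi_\Lambda p)}{E_*}+Cw^{25/8}.
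\]
Hence $J(\Pi_\Lambda p)\lesssim w^{\sigma/2}=\Lambda^{-1/160}$. Recall also that $\|z-p\|_1\lesssim w^2$.

As $v^3$ is bounded in $H^1_0$, the field $X_P(z)$ is bounded in $\HH^2$. Duhamel's formula gives
\[
\|\Pi_\Lambda z(0)\|_1\lesssim\Lambda^{-1/320}+|t_\Lambda|\Lambda^{-1}\lesssim\Lambda^{-1/320}.
\]
So $z(0)\in\HH^s$ for $s<1+\frac1{320}$, and the same formula propagates this regularity to all times. Since $\|z\|_0\to0$ and $\|z\|_1^2\to E_*$, interpolation shows that $\|z\|_s\to\infty$ as $t\to-\infty$ when $s>1$.

\step{Conclusion of the proof.} Extend $v$ as an odd $2\pi$-periodic function of $x$, and extend $V$ by its cosine series. For a large integer $m$, choose $\eps=E/(m^4E_*)$ and set
\[
u(t,x)=m\sqrt\eps\;v(-mt,mx).
\]
This function solves \eqref{W} with the potential $m^2V(mx)$, and its energy is $m^4\eps E_*=E$. It inherits from $v$ all the stated properties. By Lemma \ref{lem:V}, the $H^\alpha$ norm of the potential is at most $C_\alpha m^{2+\alpha}\eps$, which tends to zero as $m\to\infty$.\qed

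\subsection{Proof of Theorem \ref{thm2}}\label{sec:pf2}

We now take $\psi_k=\sin kx$ and $\omega_k=k$. Then \eqref{W} has the Hamiltonian $J+P$, with $\overline P=Z$ given by \eqref{Z}.

\step{Almost conservation of $Z$.} \emph{If $r$ is small and $\|z\|_{1/4}<r$ on $[t',t]$, then}
\begin{equation}\label{nek}
|Z(z(t))-Z(z(t'))|\le Cr^6\big(1+(t-t')e^{-c/r^2}\big).
\end{equation}

We use the iteration of \textsc{Neishtadt} \cite{Nei}, see also \cite{BN}. Let $|G|_b$ be the supremum of a holomorphic function $G$ on the ball of radius $b$ in the complexification of $\HH^{1/4}$. By Cauchy's inequality, $\|X_G\|_{1/4}\le C|G|_b/d$ on the ball of radius $b-d$.

Consider a Hamiltonian $J+A+R$, with $A$ translation invariant, and let $\Phi^s$ be the flow of $S=\mathcal IR$. If $C|R|_b\le d^2$, it maps the ball of radius $b-2d$ into that of radius $b-d$ for $|s|\le1$. By \eqref{hom}, $\Phi^1$ transforms the Hamiltonian into $J+(A+\overline R)+R_+$, where
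\[
R_+=\int_0^1\{A+sR+(1-s)\overline R,\,S\}\circ\Phi^s\,ds .
\]
This can be read as a time-dependent canonical change of the variable $\tau_{-t}z$, which solves an ordinary differential equation in $\HH^{1/4}$. So the finiteness of $J$ plays no role.

Since $H^{1/4}\subset L^4$, we have $|P|_{5r}\le Cr^4$. A first step with $A=0$, $R=P$ and $d=r$ gives $A=Z$ and $|R|_{3r}\le Cr^6$. In the next steps, as long as $|A-Z|_b+|R|_b\le Cr^6$,
\[
|R_+|_{b-2d}\le C\big(r^3/d+r^6/d^2\big)|R|_b\le\tfrac12|R|_b ,
\]
provided that $d=C_1r^3$ with $C_1$ large. The assumed bound thus persists by summation. After $\lfloor r/2d\rfloor$ steps we have
\[
|A-Z|_{2r}\le Cr^6,\qquad|R|_{2r}\le Cr^6e^{-c/r^2},
\]
and the total change of variables differs from the identity by $O(r^3)$. In the new variables $\dot A=\{A,R\}$, and \eqref{nek} follows.

\step{Conclusion of the proof.} Along a fixed nonzero solution, $\|z\|_1$ is bounded. By \eqref{Z} and interpolation,
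\[
\|z\|_{1/4}\lesssim\|z\|_0^{3/4}\lesssim Z(z)^{3/16},\qquad0<Z(z)\lesssim\|z\|_0^3 .
\]
Let $t>0$, and suppose that $\beta=Z(z(t))$ is small and less than $\frac12Z(z(0))$. Let $t'\in(0,t)$ be the last time at which $Z=2\beta$. Then \eqref{nek} applies with $r=C\beta^{3/16}$, and gives
\[
\beta\le C\beta^{9/8}\big(1+t\exp(-c\beta^{-3/8})\big).
\]
For small $\beta$ this implies $t\ge\exp(c\beta^{-3/8})$. Hence $Z(z(t))\gtrsim(\log(2+t))^{-8/3}$ for all $t\ge0$, and $\|z(t)\|_0\gtrsim(\log(2+t))^{-8/9}$. Negative times follow by time reversal.\qed

\end{document}
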